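\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{A short proof of the theorem about three quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Neither too large nor too small}

\begin{thm}[Dragi\v cevi\'c, Treil, Volberg \cite{DTV}]
\label{main}
Suppose that three non-negative, non-zero quadratic forms $\s_0,\s_1,\s_2$
on a real or complex vector space $\cV$ obey
\begin{equation}
\label{hyp}
\s_0[x]\ge 2\sqrt{\s_1[x]\,\s_2[x]}\qquad\text{for all } x\in\cV.
\end{equation}
Then for some $\alpha>0$
\begin{equation}
\label{concl}
\s_0[x]\ge \alpha\,\s_1[x]+\alpha^{-1}\s_2[x]\qquad\text{for all } x\in\cV.
\end{equation}
\end{thm}

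The dimension of $\cV$ is arbitrary, and the forms may be degenerate. Over
either field, all we need to know about a quadratic form $\s$ is that
$\s[x+ty]=\s[x]+ct+\s[y]t^2$ for real $t$, with $c\in\R$ independent of $t$.

\begin{proof}[Proof of Theorem \ref{main}]
For $s>0$ define the quadratic forms
$$
P_s:=\s_0-s\s_1-s^{-1}\s_2,\qquad D_s:=s\s_1-s^{-1}\s_2 .
$$
Two equal non-negative numbers have the same arithmetic and geometric mean,
so \eqref{hyp} gives
\begin{equation}
\label{key}
D_s[z]=0\quad\Longrightarrow\quad P_s[z]\ge 0 .
\end{equation}
Call $s$ \emph{too large} if $P_s[x]<0$ and $D_s[x]>0$ for some $x$, and
\emph{too small} if $P_s[y]<0$ and $D_s[y]<0$ for some $y$. By \eqref{key},
any $\alpha>0$ which is neither satisfies \eqref{concl}.

No $s$ is both. Indeed, for such $x$ and $y$ the quadratic polynomial
$t\mapsto D_s[x+ty]$ has positive constant term and negative leading
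coefficient, hence a positive root and a negative root. At one of these roots
the middle term of
$$
P_s[x+ty]=P_s[x]+ct+P_s[y]t^2
$$
is $\le 0$. The other two terms are negative, and this contradicts
\eqref{key}.

The too large numbers form an open set, since the same $x$ serves for nearby
$s$. This set is non-empty, since any $x$ with $\s_1[x]>0$ serves as
$s\to\infty$. The same holds for the too small numbers (take $\s_2[y]>0$ and
$s\to0$). Two disjoint non-empty open subsets cannot cover $(0,\infty)$, so
some $\alpha>0$ is neither too large nor too small.
\end{proof}

\section{Consequences. Earlier proofs, and what the same lines give for other
means}

The proof of Theorem \ref{main} is complete, and nothing below is needed for
it. We compare it with the earlier proofs known to us, and then draw
consequences. Theorem \ref{sign} records what the argument really shows,
Theorem \ref{means} is deduced from it, and Corollary \ref{sums} is the
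inequality used in harmonic analysis.

The family $P_s$, the observation behind \eqref{key} and the idea of using
connectedness are all taken from \cite{DTV}. There one proves, in four steps,
that the planar set of pairs $\bigl(s,\sqrt{\s_2[x]/\s_1[x]}\,\bigr)$ with
$P_s[x]<0$ is connected. This involves a ratio with values in $[0,\infty]$, a
case analysis by the signature of $P_s$ on a plane, and a passage from the
fibers of the set to the set itself. We keep only the side of the diagonal on
which a pair lies. That is the sign of a \emph{quadratic form}, $D_s$, so the
planar set, the ratio and the signatures are all replaced by one quadratic
equation.

The closest other argument comes from the theory of overdamped pencils, begun
by Duffin \cite{D}. It goes back to H.~Langer; see
\cite[Lemma 3.3 and Proposition 3.4]{KTW}. In our notation it assumes that
$\s_1$ is definite and that \eqref{hyp} is strict for $x\ne0$. One introduces
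the two roots $p_-(x)<p_+(x)$ of $\s_1[x]s^2-\s_0[x]s+\s_2[x]$ and shows that
the ranges of $p_-$ and $p_+$ are disjoint, by joining two vectors with a
segment that is checked to miss the origin. The ranges are intervals, so some
$\alpha$ separates them. To reach Theorem \ref{main} one must still perturb
the forms and pass to a limit, keeping $\alpha$ away from $0$ and $\infty$.
The device in our second paragraph, giving the cross term the right sign and
moving to a zero of a second form, occurs in that argument, and is also
familiar from proofs of Finsler's lemma \cite{F}. We apply it to vectors with
$P_s<0$ rather than $P_s=0$. The root functions and their ranges are then not
needed, and neither is the limit. Sorting the values of a parameter by the
location of the bad vectors is in the spirit of Yuan \cite{Y}. So the tools
are classical; our contribution is the arrangement, which proves the full
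theorem with no preparation and no exceptional cases.

Two more proofs are available on $\R^n$. There Theorem \ref{main} is a
reformulation of the non-strict version of Petersen's lemma from control
theory (\cite{P}, \cite{PH}; see \cite{BDT} for the statement), which is
reduced in \cite{KS} to the S-lemma \cite{PT}. That route leaves the
existence of the multiplier to the S-lemma, whose proof has to be added to
the reduction; compare the Remark below. Recently Peregudin
\cite[Section 4.2]{Pe} proved the theorem on $\R^n$ for all weighted power
means of order $p<1$ of two forms. His proof uses a semidefinite relaxation,
the Barvinok--Pataki rank bound and Sion's minimax theorem.

\begin{thm}
\label{sign}
Let $I\subset\R$ be an interval, and let $P_s,D_s$, $s\in I$, be real-valued
quadratic forms on $\cV$ satisfying \eqref{key}, with $P_s[x]$ and $D_s[x]$
continuous in $s$ for each $x$. If none of the forms $P_s$ is non-negative,
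then $D_s[x]$ is non-zero and of one and the same sign for all pairs $(s,x)$
with $P_s[x]<0$.
\end{thm}

\begin{proof}
Exactly as in Section 1, the too large and the too small numbers form
disjoint relatively open subsets of $I$. Now they cover $I$, so one of the
two sets is empty.
\end{proof}

\noindent{\bf Remark.} Families that are affine in $s$ give two classical
facts about real-valued quadratic forms $A,B$. The S-lemma says that if
$A\ge0$ wherever $B\ge0$, and $B[x_0]>0$ for some $x_0$, then $A-sB\ge0$ for
some $s\ge0$. Take $P_s=A-sB$ and $D_s=B$ on $I=[0,\infty)$. If the lemma
failed, the negative sign would occur at $s=0$, and the positive sign at
$x_0$ for large $s$. Yuan's lemma \cite{Y} says that if $\max(A,B)\ge0$
everywhere, then $sA+(1-s)B\ge0$ for some $s\in[0,1]$. Take this family for
$P_s$, and $D_s=B-A$. If the lemma failed, the negative sign would occur at
$s=0$, and the positive sign at $s=1$.

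\begin{thm}
\label{means}
Let $M$ be a continuous concave function on $[0,\infty)^2$, positively
homogeneous of degree one and continuously differentiable in the open
quadrant. Let $\s_0,\s_1,\s_2$ be non-negative, non-zero quadratic forms on
$\cV$ with $\s_0[x]\ge M(\s_1[x],\s_2[x])$ for all $x$. Then there is a
linear function $\ell$ such that $\ell\ge M$ on $[0,\infty)^2$ and
$\s_0\ge\ell(\s_1,\s_2)$ on $\cV$.
\end{thm}

\begin{proof}
Put $\varphi(s):=M(1-s,s)$. Let $I$ consist of $(0,1)$ and of those endpoints
at which the non-increasing function $\varphi'$ has a finite limit, and
extend $\varphi'$ to $I$ by continuity. For $s\in I$ put
$$
\ell_s(u,v):=\varphi(s)(u+v)-\varphi'(s)\bigl(su-(1-s)v\bigr).
$$
By concavity $\ell_s(1-r,r)=\varphi(s)+\varphi'(s)(r-s)\ge\varphi(r)$ for
$r\in[0,1]$. Hence $\ell_s\ge M$ on the quadrant, with equality when
$su=(1-s)v$. So the forms
$$
P_s:=\s_0-\ell_s(\s_1,\s_2),\qquad D_s:=s\s_1-(1-s)\s_2
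$$
satisfy \eqref{key}. Suppose that no $P_s$ is non-negative. If $0\in I$, take
$y$ with $P_0[y]<0$; then $D_0[y]=-\s_2[y]\le0$. If $0\notin I$, take $y$
with $\s_2[y]>0$. As $s\to0$ we have $\varphi'(s)\to+\infty$ and
$D_s[y]\to-\s_2[y]$, so $P_s[y]\to-\infty$. In both cases some pair $(s,y)$
has $P_s[y]<0$ and $D_s[y]\le0$. In the same way the endpoint $1$ gives a
pair $(s',x)$ with $P_{s'}[x]<0$ and $D_{s'}[x]\ge0$. This contradicts
Theorem \ref{sign}.
\end{proof}

Theorem \ref{means} covers the weighted power means of order $-\infty<p<1$.
The case $p=-\infty$ is Yuan's lemma for $A=\s_0-\s_1$, $B=\s_0-\s_2$. Thus
the two-term result of \cite{Pe} holds in every real or complex vector space.

Finally, we recall how Theorem \ref{main} is applied. Since $\alpha$ does not
depend on the vector, \eqref{concl} can be summed. The inequality
$\alpha a+\alpha^{-1}b\ge2\sqrt{ab}$ then gives the following.

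\begin{cor}[\cite{DTV}]
\label{sums}
Under the assumptions of Theorem \ref{main}, any vectors
$x_1,\dots,x_n\in\cV$ satisfy
$$
\sum_{i=1}^n\s_0[x_i]\ge
2\Big(\sum_{i=1}^n\s_1[x_i]\Big)^{1/2}\Big(\sum_{i=1}^n\s_2[x_i]\Big)^{1/2}.
$$
\end{cor}

When $-\s_0$ is the Hessian of a Bellman function, this leads to dimension
free bounds for Riesz transforms; see \cite[Section 2]{DTV}.

\end{document}
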